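\documentclass[prb,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\hz}{\hat{\mathbf z}}
\newcommand{\hp}{\hat{\mathbf p}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Anomalous Hall effect of type-I Weyl metals with crossed impurity diagrams:\\
closed form at arbitrary tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the dc anomalous Hall conductivity of a type-I Weyl metal with weak Gaussian
white-noise disorder, including the crossed $X$ and $\Psi$ diagrams, for every tilt $0<u<v$.
These diagrams were previously known only to first order in $u/v$. We obtain them in closed form,
in terms of elementary functions and one dilogarithm. At weak tilt we recover the published $X$
diagram, but we find an additional term in the $\Psi$ diagram and a different Fermi sea term. The
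part of the Hall conductivity that depends on the Fermi energy is then $(1-32\ln2)/35\approx-0.605$
in units of $e^2\epsilon_Fu/\pi^2v^2$, instead of $+0.055$. We prove that this part changes sign
exactly once as the tilt grows, at $u/v\approx0.744$. It has a finite limit at the Lifshitz
transition $u\to v$, although the intrinsic contribution diverges there. A Lorentz boost extends
the solution to spin-dependent impurities.
\end{abstract}

\maketitle

\section{Introduction}

The anomalous Hall effect (AHE) of a metal has an intrinsic part, fixed by the Berry curvature of
the occupied states, and an extrinsic part produced by impurities~\cite{Sinitsyn2007}. For weak
Gaussian disorder both are independent of the scattering time $\tau$, so the impurities matter even
in a very clean sample. Ado, Dmitriev, Ostrovsky and Titov showed that the non-crossing
approximation (NCA) is incomplete at this order: the $X$ and $\Psi$ diagrams, which have one pair of
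crossed impurity lines, must be added~\cite{Ado2015}. These diagrams have since been evaluated for
Rashba ferromagnets~\cite{Ado2016}, for surface states of Kondo insulators~\cite{Konig2016}, and for
two-dimensional Dirac fermions with finite-range or spin-dependent
disorder~\cite{Ado2017,Keser2019}. Recent work treats them in parity anomalous
semimetals~\cite{Bi2026}, in kinetic theory~\cite{Wang2026} and on tight-binding
graphs~\cite{Andriyakhina2026}.

In a Weyl metal the nodes give a Chern--Simons term $\sigma_{\rm CS}$ proportional to their
separation. Without tilt, this is the whole effect at low doping~\cite{Burkov2014}. A tilt velocity
$u$ adds a term linear in the Fermi energy $\epsilon_F$. Its intrinsic part is known for all
$u<v$~\cite{Zyuzin2016,Steiner2017}. Papaj and Fu obtained the semiclassical extrinsic parts at
small $u$~\cite{Papaj2021}, and Zhang, Wang and Chen summed the non-crossing Fermi surface diagrams
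for all $u<v$~\cite{ZWC}. Zhang and Chen then computed the crossed diagrams to first order in
$u/v$~\cite{ZC}. They concluded that these diagrams remove most of the non-crossing result and leave
a small positive remainder. To our knowledge, the crossed diagrams have not been obtained beyond
this order.

Here we solve the model of Ref.~\cite{ZC} at order $\tau^0$ without expanding in the tilt. For a
pair of nodes,
\begin{equation}\label{eq:main}
\sigma_{xy}=\sigma_{\rm CS}+\frac{e^2\epsilon_F}{\pi^2v}\,{\cal F}(\beta),\qquad
{\cal F}={\cal F}_{\rm NCA}+{\cal F}_X+{\cal F}_\Psi,\qquad \beta=\frac uv ,
\end{equation}
with the three functions given in Eqs.~(\ref{eq:FNCA}), (\ref{eq:FX}) and (\ref{eq:FPsi}). The
solution changes the physical picture. At weak tilt the crossed diagrams exceed the non-crossing
contribution and reverse its sign. The total vanishes at a single tilt, and it stays finite as the
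node approaches the type-II regime. We also identify the two steps responsible for the difference
from Ref.~\cite{ZC} at first order.

We use two known ideas. One is the Lorentz boost that removes the tilt of a clean
cone~\cite{Tchoumakov2016,Rostamzadeh2019}. The other is the reduction of the crossed diagrams to a
principal value integral over three Fermi surface points, used in two dimensions in
Refs.~\cite{Ado2017,Keser2019}. The new step is that the resulting six angular integrals can all be
done for the tilted Weyl node.

Section~II contains the calculation and the comparison with earlier results. Section~III treats
spin-dependent impurities, the Nernst effect and the range of validity, and Sec.~IV is a summary.
The integrals are evaluated in Appendix~A, and the uniqueness of the sign change is proved in
Appendix~B.

\section{AHE in Weyl metals with arbitrary type-I tilt}

We take two nodes of chirality $\chi=\pm1$,
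\begin{equation}
H_\chi=\chi\,(v\,\bm\sigma\cdot\bp+up_z)+V(\mathbf r),\qquad
\overline{V(\mathbf r)V(\mathbf r')}=W\delta(\mathbf r-\mathbf r'),
\end{equation}
with Gaussian $V$ and no scattering between the nodes. The nodes are related by $\bp\to-\bp$ and
contribute equally. We calculate for $\chi=1$ and double the result when passing to ${\cal F}$. We
set $\hbar=v=1$ and write $\epsilon=\epsilon_F>0$ and $\gamma=(1-\beta^2)^{-1/2}$.

The Kubo--St\v{r}eda formula~\cite{Streda1982} gives
$\sigma_{xy}=\sigma^{\rm I}_{xy}+\sigma^{\rm II}_{xy}$, with
\begin{equation}\label{eq:Kubo}
\sigma^{\rm I}_{xy}=\frac{e^2}{2\pi}\,\overline{\Tr[\sigma_xG^R\sigma_yG^A]},\qquad
\sigma^{\rm II}_{xy}=e\,\frac{\partial n}{\partial B}\bigg|_{\epsilon,\,B=0}.
\end{equation}
The trace is per unit volume and $n$ is the density. Axial symmetry gives
$\sigma_{xy}=-\sigma_{yx}$. We use the standard weak-disorder expansion of
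Refs.~\cite{Ado2015,Ado2016,ZC}, in which $\sigma^{\rm I}_{xy}$ at order $W^0$ is the sum of the
ladder, $X$ and $\Psi$ diagrams, and $\sigma^{\rm II}_{xy}$ takes its clean value. The limit
$W\to0$ is taken at fixed tilt and cutoff. The real part of the self-energy then shifts the
parameters only by $O(W)$ and can be dropped.

The clean Green's function is $(P_0+\bm\sigma\cdot\bp)/(P_0^2-p^2)$, with $P_0=\epsilon-\beta p_z$.
We introduce a boosted dimensionless momentum $\bk$ by
\begin{equation}\label{eq:boost}
\bp=\gamma\epsilon\,[\bk_\perp+\gamma(k_z-\beta)\hz],\qquad
P_0^2-p^2=\gamma^2\epsilon^2(1-k^2).
\end{equation}
The Fermi surface becomes the unit sphere. On it we write $z=k_z$ and
\begin{equation}
r=1-\beta z,\qquad \ba=\bk-\beta\hz,\qquad d=a^2=1+\beta^2-2\beta z .
\end{equation}
Then $p=P_0=\gamma^2\epsilon r$ and $\hp=[\bk_\perp/\gamma+(z-\beta)\hz]/r$. With
$\int_\bp=\int d^3p/(2\pi)^3$ and $\delta_\bp=\delta(\epsilon-p-\beta p_z)$,
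\begin{equation}
\int_\bp\delta_\bp\,f=\nu\av{rf},\qquad \nu=\frac{\gamma^4\epsilon^2}{2\pi^2},
\end{equation}
where $\av{\cdots}$ is the uniform average over unit vectors $\bk$. We also use
\begin{equation}\label{eq:defs}
L=\ln\frac{1+\beta}{1-\beta},\qquad \xi=\coth L=\frac{1+\beta^2}{2\beta},\qquad
m=\frac1{\sinh L}=\frac{1-\beta^2}{2\beta},\qquad
h=\av{\frac{k_x^2}{d}}=\frac{\xi-m^2L}{4\beta}.
\end{equation}
The last equality follows from $d=2\beta(\xi-z)$ and $\av{(\xi-z)^{-1}}=L$.

Let $\Pi=(1+\bm\sigma\cdot\hp)/2$ be the projector on the upper band. Since
$\av{r\hp}=-\beta\hz$, the Born self-energy and the lifetime are
\begin{equation}\label{eq:Sigma}
\Sigma^R=-\frac{i}{2\tau}(1-\beta\sigma_z),\qquad \frac1\tau=\pi W\nu,\qquad
\frac1{\tau_\bp}=\frac{1-\beta\hat p_z}{\tau}=\frac{d}{r\tau}.
\end{equation}
To leading order, $G^R\sigma_xG^A=2\pi\tau_\bp\delta_\bp\,\hat p_x\Pi$. One rung of the ladder
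therefore multiplies $\sigma_x$ by $\pi W\nu\av{r\tau_\bp\hat p_x^2}=(1-\beta^2)h$, and likewise
$\sigma_y$. A dressed current vertex with its two adjacent Green's functions becomes
$2\pi\delta_\bp\bm\Lambda\Pi$, where
\begin{equation}\label{eq:Lambda}
\bm\Lambda=\frac{C\tau}{\gamma}\,\frac{\bk_\perp}{d},\qquad C=\frac1{1-(1-\beta^2)h}.
\end{equation}

The crossed diagrams are now
\begin{align}
\sigma^X_{xy}&=2\pi e^2W^2\int_{\bp_1,\bp_2,\bp_3}\delta_1\delta_3\,\Lambda_{3x}\Lambda_{1y}\,
\Tr[\Pi_3G^R(\bp_2)\Pi_1G^A(\bp_1-\bp_2+\bp_3)],\label{eq:Xdiag}\\
\sigma^\Psi_{xy}&=2\pi e^2W^2\int_{\bp_1,\bp_2,\mathbf q}\delta_1\delta_2\,\Lambda_{2x}\Lambda_{1y}\;
2\,{\rm Re}\,\Tr[\Pi_1\Pi_2G^R(\bp_2+\mathbf q)G^R(\bp_1+\mathbf q)].\label{eq:Psidiag}
\end{align}
The prefactor $W^2\tau^2$ is of order $W^0$, so the inner lines can be taken clean:
$G^{R/A}={\cal P}\mp i\pi\delta_\bp\Pi$, with ${\cal P}$ the Hermitian principal value part.

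The terms with two factors ${\cal P}$ or two delta functions are symmetric under exchange of the two
external momenta. In Eq.~(\ref{eq:Xdiag}) this follows by exchanging the inner momenta, and in
Eq.~(\ref{eq:Psidiag}) by Hermitian conjugation. These terms contain all the cutoff dependence, and
they do not contribute to $\sigma_{xy}-\sigma_{yx}$. The mixed terms are expressed through one
function of three Fermi surface points,
\begin{equation}
Y_{123}={\rm Im}\,\Tr[\Pi_1\Pi_2\Pi_3{\cal P}(\bp_1-\bp_2+\bp_3)]=-Y_{321}.
\end{equation}
The inner integral equals $-2\pi\int_{\bp_2}\delta_2Y_{123}$ in Eq.~(\ref{eq:Xdiag}) and
$2\pi\int_{\bp_3}\delta_3(Y_{123}+Y_{312})$ in Eq.~(\ref{eq:Psidiag}). The crossed skew scattering
rate from $1$ to $2$ is thus proportional to $\int_{\bp_3}\delta_3(Y_{123}+Y_{231}+Y_{312})$. This
integrand is totally antisymmetric, so the rate sums to zero over final states, as unitarity
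requires.

Because $P_0$ is affine in $\bp$, the numerator of ${\cal P}(\bp_1-\bp_2+\bp_3)$ is
$2(p_1\Pi_1-p_2\Pi_2+p_3\Pi_3)$. The $\Pi_2$ term has a real trace. Each of the other two gives
${\rm Im}\,\Tr[\Pi_1\Pi_2\Pi_3]=\hp_1\cdot(\hp_2\times\hp_3)/4$. Hence
\begin{equation}\label{eq:Y}
r_1r_2r_3Y_{123}=\frac{(r_1+r_3)\,\ba_1\cdot(\ba_2\times\ba_3)}{2\gamma^2\epsilon\,D},\qquad
D=1-|\bk_1-\bk_2+\bk_3|^2 .
\end{equation}
We antisymmetrize in $x,y$ and write $c_{ij}=(\bk_i\times\bk_j)_z$. The two $\Psi$ terms become equal
after relabeling, and
\begin{equation}\label{eq:master}
\sigma^X_{xy}+\sigma^\Psi_{xy}=-\frac{e^2\epsilon\,C^2}{2\pi^2}
\av{\frac{(r_1+r_3)\,\ba_1\cdot(\ba_2\times\ba_3)}{D}
\left[\frac{c_{31}}{d_3d_1}+\frac{2c_{12}}{d_1d_2}\right]}.
\end{equation}
The first term in the bracket is $X$ and the second is $\Psi$. A principal value is understood.

\subsection{AHE from the $X$ diagram}

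Put $\mathbf R=\bk_1+\bk_3$. Then $D=2\mathbf R\cdot(\bk_2-\mathbf R/2)$, and symmetry about
$\mathbf R$ gives $\av{(\bk_2-\mathbf R/2)/D}_2=\mathbf R/2R^2$. We also have
$\ba_2=(\bk_2-\mathbf R/2)+(\ba_1+\ba_3)/2$ and $\mathbf R=\ba_1+\ba_3+2\beta\hz$. Therefore
\begin{equation}
\av{\frac{\ba_2\cdot(\ba_3\times\ba_1)}{D}}_2=\frac{\beta c_{31}}{R^2}.
\end{equation}
Renaming $3\to2$ and using $r_1+r_2=1-\beta^2+(d_1+d_2)/2$, we obtain
\begin{equation}\label{eq:IX1}
\sigma^X_{xy}=-\frac{e^2\epsilon}{\pi^2}\,\beta C^2I_X,\qquad
I_X=\frac12\av{\frac{c_{12}^2}{d_1d_2}\,\frac{1-\beta^2+(d_1+d_2)/2}{|\bk_1+\bk_2|^2}}.
\end{equation}

Let $s=|\bk_1-\bk_2|/2$. It is distributed on $[0,1]$ with measure $2s\,ds$, and
$|\bk_1+\bk_2|^2=4(1-s^2)$. The average over orientations of the pair at fixed $s$, denoted
$\av{\cdots}_s$, is the same as an average over the direction of $\hz$. The vector
$\bk_1\times\bk_2$ is perpendicular to $\bk_1$ and has squared length $4s^2(1-s^2)$, so
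\begin{equation}\label{eq:F1}
\av{c_{12}^2/d_1}_s=4s^2(1-s^2)\,h .
\end{equation}
For the average with both denominators, define
\begin{equation}\label{eq:phi}
\rho=\sqrt{s^2+m^2},\qquad y={\rm arsinh}(s/m),\qquad \phi(s)=s\,\xi L-\rho y ,
\end{equation}
and $x_i=\xi-z_i=d_i/2\beta$. The quantity $c_{12}^2$ is the Gram determinant of $\hz,\bk_1,\bk_2$,
which reads
\begin{equation}
c_{12}^2=-4s^2\rho^2+4s^2\xi(x_1+x_2)-x_1^2-x_2^2+2(1-2s^2)x_1x_2 .
\end{equation}
We need three averages:
\begin{equation}
\av{\frac1{x_1}}_s=L,\qquad \av{\frac{x_1}{x_2}}_s=1-2s^2+2s^2\xi L,\qquad
\av{\frac1{x_1x_2}}_s=\int_0^1\frac{d\alpha}{m^2+4\alpha(1-\alpha)s^2}=\frac{y}{s\rho}.
\end{equation}
The second follows by averaging $z_1$ over rotations about $\bk_2$, and the third from a Feynman
parameter. Together they give
\begin{equation}\label{eq:F0}
\av{\frac{c_{12}^2}{d_1d_2}}_s=\frac{s\,\phi(s)}{\beta^2}.
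\end{equation}
Equation~(\ref{eq:IX1}) becomes
\begin{equation}\label{eq:IX2}
I_X=\frac h4+\frac{1-\beta^2}{4\beta^2}\int_0^1\frac{s^2\phi}{1-s^2}\,ds .
\end{equation}
In Appendix~A we show that
\begin{align}
M&\equiv\int_0^1\phi\,ds=\frac{1-m^2L^2}4,\qquad \int_0^1s^2\phi\,ds=\beta^2h^2,\label{eq:M}\\
K&\equiv\int_0^1\frac{\phi\,ds}{1-s^2}=\frac{L^2}2-\xi\left[\frac{L^2}2+L\ln(1+e^{-2L})
-\frac12{\rm Li}_2(-e^{-2L})-\frac{\pi^2}{24}\right].\label{eq:K}
\end{align}
The contribution of the $X$ diagram for the two nodes is therefore
\begin{equation}\label{eq:FX}
{\cal F}_X=-2\beta C^2I_X,\qquad I_X=\frac h4+\frac{1-\beta^2}{4\beta^2}\,(K-M).
\end{equation}

\subsection{AHE from the $\Psi$ diagram}

We now average over $\bk_3$ at fixed $\bk_1,\bk_2$. Let
$\hat{\mathbf Q}=(\bk_1-\bk_2)/2s$ and $x=\hat{\mathbf Q}\cdot\bk_3$, so that $D=-4s(s+x)$. The
vector $\mathbf n=\ba_1\times\ba_2$ is perpendicular to $\hat{\mathbf Q}$ and has $n_z=c_{12}$. The
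numerator in Eq.~(\ref{eq:master}) is $(2-\beta z_1-\beta z_3)(\bk_3\cdot\mathbf n-\beta c_{12})$.
With $A={\rm artanh}\,s$, the principal value averages are
\begin{gather}
\av{\frac1{s+x}}_3=A,\qquad \av{\frac{z_3}{s+x}}_3=\hat Q_z(1-sA),\qquad
\av{\frac{\bk_3\cdot\mathbf n}{s+x}}_3=0,\nonumber\\
\av{\frac{z_3\,\bk_3\cdot\mathbf n}{s+x}}_3=\frac{c_{12}}2\,[(1-s^2)A+s].
\end{gather}
Thus
\begin{equation}\label{eq:inner}
\av{\frac{(r_1+r_3)\,\ba_3\cdot\mathbf n}{D}}_3=\frac{\beta c_{12}}{4s}
\left[(2-\beta z_1)A+\frac{(1-s^2)A+s}2-\beta\hat Q_z(1-sA)\right].
\end{equation}
In the remaining average we may symmetrize the bracket in $1\leftrightarrow2$. This removes the
$\hat Q_z$ term and replaces $\beta z_1$ by $(1+\beta^2)/2-(d_1+d_2)/4$. We find
$\sigma^\Psi_{xy}=-e^2\epsilon\beta C^2I_\Psi/\pi^2$ with
\begin{equation}
I_\Psi=\av{\frac{c_{12}^2}{8s\,d_1d_2}
\left[\Big(4-\beta^2-s^2+\frac{d_1+d_2}2\Big)A+s\right]}.
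\end{equation}
Equations~(\ref{eq:F1}) and (\ref{eq:F0}) reduce this to
\begin{equation}\label{eq:IPsi2}
I_\Psi=\frac1{4\beta^2}\int_0^1s\phi\,[(4-\beta^2-s^2)A+s]\,ds+\kappa h,\qquad
\kappa=\int_0^1s^2(1-s^2)A\,ds=\frac{1+8\ln2}{60}.
\end{equation}
The integrals $N_j=\int_0^1s^{2j+1}\phi A\,ds$ are evaluated in Appendix~A. With
$\zeta=m^2(\xi L-1)$,
\begin{align}
N_0&=\frac13\left[\Big(\frac13-\zeta\Big)\ln2-\xi^2K+M+\frac16\right],\label{eq:N0}\\
N_1&=\left[\frac1{25}-\frac{2m^2}{45}+\frac{(2m^2-1)\zeta}{15}\right]\ln2
+\frac{(2m^2-3)\xi^2K+(m^2+3)M}{15}+\frac{\beta^2h^2}5-\frac\zeta{30}-\frac{m^2}{45}+\frac3{100}.
\label{eq:N1}
\end{align}
The contribution of the $\Psi$ diagrams for the two nodes is
\begin{equation}\label{eq:FPsi}
{\cal F}_\Psi=-2\beta C^2I_\Psi,\qquad
I_\Psi=\frac{(4-\beta^2)N_0-N_1}{4\beta^2}+\frac{h^2}4+\kappa h .
\end{equation}

\subsection{AHE from the non-crossing diagram and the Fermi sea}

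The ladder sum is known~\cite{ZWC}, and we derive it briefly to fix its sign relative to the other
terms. One rung acts on $(\sigma_x,\sigma_y)$ as a matrix with diagonal entries $(1-\beta^2)h$ and
off-diagonal entries $\pm\mu$, where $\mu=\frac W2\int_\bp\Tr[\sigma_xG^R\sigma_yG^A]$ is of order
$1/\epsilon\tau$. Inverting this matrix gives $\sigma^{\rm I,NCA}_{xy}=e^2C^2\mu/\pi W$.

With the self-energy (\ref{eq:Sigma}),
\begin{equation}
G^R=\frac{P_0+i/2\tau+\bm\sigma\cdot(\bp+i\beta\hz/2\tau)}{Z},\qquad
Z\simeq P_0^2-p^2+\frac i\tau(P_0-\beta p_z).
\end{equation}
The part of the trace that survives the azimuthal average is $-2(p_z-\beta P_0)/\tau|Z|^2$. For
$\tau\to\infty$ we have $1/|Z|^2\to\pi\tau\delta_\bp/[2p(p-\beta p_z)]$. Therefore
\begin{equation}\label{eq:ladder}
\sigma^{\rm I,NCA}_{xy}=-e^2C^2\int_\bp\frac{\delta_\bp}{2p}\,\frac{p_z-\beta p}{p-\beta p_z}
=\frac{e^2\epsilon\gamma^2C^2}{4\pi^2}\av{\frac{1-\xi z}{\xi-z}}
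=\frac{e^2\epsilon}{\pi^2}\,\beta\gamma^2C^2h ,
\end{equation}
in agreement with Ref.~\cite{ZWC}.

The Fermi sea term follows from the Landau levels in a field $B\hz$ with $eB>0$. They are
$\beta p_z\pm(p_z^2+2jeB)^{1/2}$ for $j\ge1$, together with the chiral level $(1+\beta)p_z$. Each has
degeneracy $eB/2\pi$ per unit area. The chiral level has the one-dimensional density of states
$1/[2\pi(1+\beta)]$. The sum over $j\ge1$ differs from the corresponding integral by the
Euler--Maclaurin endpoint term, which is minus one half of the formal $j=0$ term,
$-\frac1{4\pi}[(1+\beta)^{-1}+(1-\beta)^{-1}]=-\gamma^2/2\pi$. Quantum oscillations are exponentially
damped as $B\to0$ at fixed $\tau$. The density of states thus changes by
$(eB/4\pi^2)[(1+\beta)^{-1}-\gamma^2]=-eB\beta\gamma^2/4\pi^2$. Integrating from the node energy,
where the Hall conductivity is the Chern--Simons term, gives for each node
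\begin{equation}\label{eq:sea}
\sigma^{\rm II}_{xy}(\epsilon)-\sigma^{\rm II}_{xy}(0)=-\frac{e^2\epsilon}{4\pi^2}\,\beta\gamma^2 .
\end{equation}
Adding Eqs.~(\ref{eq:ladder}) and (\ref{eq:sea}) for the two nodes,
\begin{equation}\label{eq:FNCA}
{\cal F}_{\rm NCA}=2\beta\gamma^2\Big(C^2h-\frac14\Big).
\end{equation}

Equation~(\ref{eq:sea}) can be checked at every tilt. For a scalar infinitesimal broadening and no
vertex correction, the calculation leading to Eq.~(\ref{eq:ladder}) gives the intrinsic Fermi
surface term
\begin{equation}\label{eq:intI}
\sigma^{\rm I,int}_{xy}=-e^2\int_\bp\delta_\bp\frac{\hat p_z}{2p}
=\frac{e^2\epsilon}{4\pi^2}\left(\frac{\gamma^2}\beta-\frac L{2\beta^2}\right).
\end{equation}
The sum of Eqs.~(\ref{eq:sea}) and (\ref{eq:intI}) must be the Berry curvature integral over the
electron pocket. Direct integration confirms this:
\begin{equation}\label{eq:Berry}
e^2\int_\bp\theta(\epsilon-p-\beta p_z)\,\frac{\hat p_z}{2p^2}
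=\frac{e^2\epsilon}{4\pi^2}\left(\frac1\beta-\frac L{2\beta^2}\right).
\end{equation}
Up to the sign convention for $\sigma_{xy}$, Eq.~(\ref{eq:Berry}) is the clean dc result of
Ref.~\cite{Steiner2017}.

\subsection{Comparison of the crossed and non-crossing contributions}

For $\beta\to0$ we have $h\to1/3$, $C\to3/2$ and $\phi/\beta^2\to\frac43s(1-s^2)$.
Equations~(\ref{eq:IX2}) and (\ref{eq:IPsi2}) then give $I_X\to1/6$ and
$I_\Psi\to(31+128\ln2)/630$. Expanding the closed forms gives the same values. Up to $O(\beta^3)$,
\begin{equation}\label{eq:weak}
{\cal F}_{\rm NCA}=\beta,\qquad {\cal F}_X=-\frac34\beta,\qquad
{\cal F}_\Psi=-\frac{31+128\ln2}{140}\beta,\qquad
{\cal F}=\frac{1-32\ln2}{35}\beta\approx-0.605\,\beta .
\end{equation}
The corresponding coefficients in Ref.~\cite{ZC} are $4/3$, $-3/4$ and $-(6+18\ln2)/35$, and their
sum is $+0.055$. The $X$ diagrams agree. The other two differences can be traced exactly.

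First, Ref.~\cite{ZC} expands the inner part of the $\Psi$ diagram in a matrix
$M_{\mu\nu}(\bp_3,\bp_4)$ of Pauli components. Its Eq.~(27) keeps only the part antisymmetric in
$\mu,\nu$. However, exchanging the two current vertices also exchanges $\bp_3$ and $\bp_4$. The
entries $M_{0\nu}=M_{\nu0}$ contain a term proportional to $(\bp_3\times\bp_4)_\nu$, which is odd
under this exchange and therefore contributes to the Hall effect. Leaving it out amounts to
subtracting $(r_1+r_2)/2$ from the factor $r_1+r_3$ in Eq.~(\ref{eq:inner}). At $\beta=0$ this
lowers $I_\Psi$ by $2\kappa/3$, and so lowers $|{\cal F}_\Psi|/\beta$ by $3\kappa$. Indeed,
\begin{equation}
\frac{31+128\ln2}{140}-\frac{1+8\ln2}{20}=\frac{6+18\ln2}{35},
\end{equation}
which is exactly the published coefficient.

Second, the value $4/3$ is the ladder coefficient $3/2$ plus a Fermi sea coefficient $-1/6$. By
Eq.~(\ref{eq:Berry}), $-1/6$ is the entire intrinsic coefficient. It already includes the Fermi
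surface part $1/3$ of Eq.~(\ref{eq:intI}), which the ladder also contains. The Fermi sea coefficient
itself is $-1/2$, and the non-crossing total is $1$.

The semiclassical theory~\cite{Sinitsyn2007} gives an independent check of this number. The
coordinate shift in a collision is
\[
\delta\mathbf r=-\Big(\frac1{p_1}+\frac1{p_2}\Big)\frac{\hp_1\times\hp_2}{2(1+\hp_1\cdot\hp_2)} .
\]
To first order in $\beta$ it gives the side jump velocity
$\mathbf v^{\rm sj}=(5\beta/6\epsilon\tau)\,\hp\times\hz$. The side jump conductivity
$2e^2\int_\bp\delta_\bp v^{\rm sj}_x\Lambda_y$ then has coefficient $5/6$ for the two nodes. Adding
the intrinsic coefficient $-1/6$ and the non-crossing skew coefficient $1/3$~\cite{Papaj2021} gives
$1$. (The side jump coefficient quoted in Ref.~\cite{Papaj2021} is $1$ rather than $5/6$. That value
results if one sets $p_2=p_1$ in $\delta\mathbf r$.)

In the opposite limit $\beta\to1$ we have $K\to\pi^2/24$, $M\to1/4$, $\zeta\to0$ and
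$h=\frac14+\frac18(1-\beta^2)+o(1-\beta)$. Hence ${\cal F}_{\rm NCA}\to1/2$, ${\cal F}_X\to-1/8$ and
${\cal F}_\Psi\to\pi^2/60-121/600-(16\ln2)/75$, so that
\begin{equation}\label{eq:Lifshitz}
{\cal F}(1^-)=\frac{\pi^2}{60}+\frac{13-16\ln2}{75}\approx0.190 .
\end{equation}
The intrinsic term (\ref{eq:Berry}) diverges as $\ln(1-\beta)$. The non-crossing extrinsic terms
cancel this divergence, and the crossed terms remain finite.

The two limits have opposite signs. In Appendix~B we prove that ${\cal F}/(\beta C^2)$ is strictly
increasing on $0<\beta<1$. There is consequently exactly one tilt $\beta_*$ at which ${\cal F}$
vanishes. The crossed diagrams dominate below $\beta_*$, and the non-crossing contribution dominates
above it. Table~\ref{tab} lists values of the closed forms, which locate the zero at
$\beta_*\approx0.744$. It also shows where the first-order expansion fails. At $\beta=1/2$ the
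expansion gives ${\cal F}_X+{\cal F}_\Psi\approx-0.80$, against the full value $-0.51$.

\begin{table}[h]
\caption{Values of Eqs.~(\ref{eq:FNCA}), (\ref{eq:FX}) and (\ref{eq:FPsi}) and of their sum.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$u/v$ & ${\cal F}_{\rm NCA}$ & ${\cal F}_X$ & ${\cal F}_\Psi$ & ${\cal F}$\\ \hline
$0.25$ & $0.234$ & $-0.164$ & $-0.192$ & $-0.122$\\
$0.50$ & $0.390$ & $-0.227$ & $-0.281$ & $-0.117$\\
$0.74$ & $0.457$ & $-0.196$ & $-0.264$ & $-0.003$\\
$0.75$ & $0.459$ & $-0.193$ & $-0.262$ & $+0.003$\\
$1^-$  & $0.500$ & $-0.125$ & $-0.185$ & $+0.190$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussions}

In a magnet an impurity generally couples differently to the two components of the Weyl spinor. In
two dimensions such a coupling can reverse the AHE~\cite{Keser2019}. For the Weyl node this case
follows from the solution above with no further integration. Replace $V$ by
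$V(\mathbf r)(1+\mathbf b\cdot\bm\sigma)$, with a fixed vector $\mathbf b$ of any direction and
$b<1$. Let $\bm\beta=\beta\hz$ and $S=\exp(-L\sigma_z/4)$. Then $S^2=\gamma(1-\beta\sigma_z)$,
$S(\beta+\sigma_z)S=\sigma_z/\gamma$ and $S\bm\sigma_\perp S=\bm\sigma_\perp$, so that
\begin{equation}
S(\epsilon-H)S=\gamma\epsilon(1-\bm\sigma\cdot\bk)
-\gamma(1-\bm\beta\cdot\mathbf b)\,V\,(1-\mathbf w\cdot\bm\sigma),\qquad
\mathbf w=\frac{\bm\beta-\mathbf b_\parallel-\mathbf b_\perp/\gamma}{1-\bm\beta\cdot\mathbf b}.
\end{equation}
Here $\parallel$ and $\perp$ refer to the tilt axis. The vector $\mathbf w$ is the relativistic
difference of the velocities $\bm\beta$ and $\mathbf b$, and $w<1$.

The transformed problem is an untilted node at energy $\gamma\epsilon$, with white noise whose matrix
structure is set by $\mathbf w$. At order $W^0$ the strength of the noise drops out. Axial symmetry
and dimensional analysis then fix its Fermi surface Hall vector,
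$(\bm\sigma_H)_k=\frac12\varepsilon_{kij}\sigma_{ij}$, to be
$e^2\gamma\epsilon\,\Phi(w)\mathbf w/\pi^2$ for some function $\Phi$. Returning to the original frame
multiplies the trace by the Jacobian $\gamma$ and each current along $z$ by $1/\gamma$. The case
$\mathbf b=0$ solved in Sec.~II determines $\Phi$, and the Fermi sea term is unchanged. For the pair
of nodes,
\begin{equation}\label{eq:polarized}
\bm\sigma_H=\bm\sigma_{\rm CS}+\frac{2e^2\epsilon_F\gamma^2}{\pi^2v}
\left[\Phi(w)\Big(\mathbf w_\parallel+\frac{\mathbf w_\perp}\gamma\Big)-\frac{\bm\beta}4\right],
\qquad \Phi(w)=C^2\big[h-(1-w^2)(I_X+I_\Psi)\big],
\end{equation}
where $C$, $h$, $I_X$ and $I_\Psi$ are evaluated at $\beta=w$. In particular, polarized impurities
give a doping-dependent AHE even without tilt. Its slope at small $b$ is set by
$\Phi(0)=(37-64\ln2)/140\approx-0.053$, whereas the NCA would give $3/4$.

As Ref.~\cite{ZC} emphasizes, the anomalous Nernst effect is a good probe of these terms because
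$\sigma_{\rm CS}$ does not enter it. The Mott relation applies to the total Hall conductivity,
including the Fermi sea term~\cite{Smrcka1977}. For $k_BT\ll\epsilon_F$, scalar disorder and carrier
charge $e$, it gives
\begin{equation}
\alpha_{xy}=\frac{\pi^2k_B^2T}{3e}\,\frac{\partial\sigma_{xy}}{\partial\epsilon_F}
=\frac{e\,k_B^2T}{3v}\,{\cal F}(\beta).
\end{equation}
The transverse thermoelectric coefficient itself therefore changes sign at $\beta_*$, independently
of the doping and of the disorder strength. At $u/v=0.5$, the value used for ${\rm Co_3Sn_2S_2}$ in
Ref.~\cite{Papaj2021}, the crossed diagrams change ${\cal F}$ from $+0.39$ to $-0.12$.

These results are exact in the tilt, but they are the leading term of the weak-disorder expansion,
and we have not bounded the higher orders. They assume a linear dispersion over the whole pocket,
whose length grows as $\epsilon_F/(v-u)$. Equation~(\ref{eq:Lifshitz}) therefore describes the regime
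in which $1-\beta$ is small while the pocket still lies within the linear range. Internode
scattering, a finite correlation length and non-Gaussian moments of the disorder are outside the
model, and they should be assessed before a quantitative comparison with a material.

\section{Summary}

We have obtained the order-$\tau^0$ anomalous Hall conductivity of a type-I Weyl metal with Gaussian
white-noise disorder in closed form, for arbitrary tilt and for both scalar and polarized impurities.
For scalar impurities the crossed diagrams reverse the sign of the doping-dependent Hall response at
weak tilt, which corrects the near cancellation reported earlier. The response passes through zero
once, at $u/v\approx0.744$, and approaches the finite value (\ref{eq:Lifshitz}) at the Lifshitz
transition.

\appendix
\section{The calculation of $M$, $K$, $N_0$ and $N_1$}

We substitute $s=m\sinh y$. Then $\rho=m\cosh y$, $ds=\rho\,dy$ and $\rho^2=\xi^2-(1-s^2)$. The
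endpoint $s=1$ corresponds to $y=L$ and $\rho=\xi$. Elementary integration gives
\begin{align}
\int_0^1\rho y\,ds&=m^2\int_0^Ly\cosh^2y\,dy=\frac{m^2L^2}4+\frac{\xi L}2-\frac14
=\frac{\xi L}2-M,\label{eq:Y0}\\
\int_0^1s^2\rho y\,ds&=\frac{m^4}8\int_0^Ly(\cosh4y-1)\,dy
=\frac{\xi L}4-\frac{(\xi-m^2L)^2}{16}=\frac{\xi L}4-\beta^2h^2 .\label{eq:Y2}
\end{align}
This proves Eq.~(\ref{eq:M}).

For $K$ we use $1-s^2=m^2\sinh(L-y)\sinh(L+y)$. With $\ell(y)=\ln[\sinh(L+y)/\sinh(L-y)]$, it
implies $1/(1-s^2)=\ell'(y)/2\xi$. Integrating by parts up to $s_1=m\sinh y_1<1$,
\begin{equation}
\int_0^{s_1}\frac{\phi\,ds}{1-s^2}=-\frac{\xi L}2\ln(1-s_1^2)+\frac{y_1^2}2
-\frac\xi2\,y_1\ell(y_1)+\frac\xi2\int_0^{y_1}\ell\,dy .
\end{equation}
As $y_1\to L$, the first and third terms combine to $-\xi L\ln(m\sinh2L)=-\xi L\ln(2\cosh L)$. Also
\[
\int_0^L\ell\,dy=\int_0^{2L}\ln\sinh y\,dy-2\int_0^L\ln\sinh y\,dy=2\int_0^L\ln(2\cosh y)\,dy .
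\]
One more integration by parts yields
\begin{equation}
K=\frac{L^2}2-\xi\int_0^Ly\tanh y\,dy .
\end{equation}
Writing $\tanh y=1-2/(e^{2y}+1)$ gives Eq.~(\ref{eq:K}).

For $N_0$ and $N_1$ we need the moments $\alpha_j=\int_0^1s^{2j}A\,ds$, which are
\begin{equation}
\alpha_0=\ln2,\qquad \alpha_1=\frac{\ln2}3+\frac16,\qquad \alpha_2=\frac{\ln2}5+\frac3{20},\qquad
\alpha_3=\frac{\ln2}7+\frac{11}{84}.
\end{equation}
They give $\kappa=\alpha_1-\alpha_2$, and $\alpha_3$ enters the weak-tilt limit of
Eq.~(\ref{eq:IPsi2}). Let $T_n=\int_0^1s\rho^nyA\,ds$. Since $s^2=\rho^2-m^2$,
\begin{equation}\label{eq:NT}
N_0=\xi L\alpha_1-T_1,\qquad N_1=\xi L\alpha_2-T_3+m^2T_1 .
\end{equation}
We integrate $T_n$ by parts, using $s\rho^nds=d\rho^{n+2}/(n+2)$, $y'=1/\rho$ and $A'=1/(1-s^2)$.
The divergent boundary term combines with the divergent integral into $\xi^{n+1}$ times
$\int_0^1(\xi L-\rho y)\,ds/(1-s^2)=K+\xi L\ln2$. Thus
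\begin{equation}
(n+2)T_n=\xi^{n+1}(K+\xi L\ln2)+\int_0^1\frac{\xi^{n+1}-\rho^{n+1}}{1-s^2}\,\rho y\,ds
-\int_0^1\rho^{n+1}A\,ds .
\end{equation}
The fraction equals $1$ for $n=1$ and $1+2m^2+s^2$ for $n=3$. With Eqs.~(\ref{eq:Y0}) and
(\ref{eq:Y2}),
\begin{align}
3T_1&=\xi^2(K+\xi L\ln2)+\frac{\xi L}2-M-\alpha_1-m^2\alpha_0,\\
5T_3&=\xi^4(K+\xi L\ln2)+(1+2m^2)\Big(\frac{\xi L}2-M\Big)+\frac{\xi L}4-\beta^2h^2
-\alpha_2-2m^2\alpha_1-m^4\alpha_0 .
\end{align}
Inserting these in Eq.~(\ref{eq:NT}) and using $\xi^2=1+m^2$ gives Eqs.~(\ref{eq:N0}) and
(\ref{eq:N1}). As a check, their negative powers of $L$ and constant terms cancel for $L\to0$. The
leading terms are $N_0\simeq L^2(\alpha_1-\alpha_2)/3$ and $N_1\simeq L^2(\alpha_2-\alpha_3)/3$, as
required by $\phi\simeq L^2s(1-s^2)/3$.

\section{The uniqueness of the sign change}

Let $t=\beta^2$ and $g=(h-\frac14)/(1-t)$. Define
${\cal J}[\omega]=t^{-1}\int_0^1s^2\phi(s)\,\omega(s)\,ds$, so that ${\cal J}[1]=h^2$.
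Equations~(\ref{eq:IX2}), (\ref{eq:IPsi2}) and (\ref{eq:FNCA}) give
\begin{equation}\label{eq:Delta}
\frac{\cal F}{2\beta C^2}=\Big(g+\frac h4\Big)-\frac{1-t}4\,h^2-\kappa h
-\frac{1-t}4\,{\cal J}\Big[\frac1{1-s^2}\Big]-\frac14\,{\cal J}[\omega_t],\qquad
\omega_t=1+(4-t-s^2)\frac As .
\end{equation}
We show that each of the five terms, taken with its sign, is nondecreasing in $t$.

Expanding Eq.~(\ref{eq:defs}) gives
\begin{equation}
h=\frac13-\sum_{n\ge1}\frac{t^n}{(2n-1)(2n+1)(2n+3)},\qquad
g+\frac h4=\frac16+\sum_{n\ge1}\frac{(n-1)\,t^n}{2(2n-1)(2n+1)(2n+3)} .
\end{equation}
So $h$ decreases strictly from $1/3$ to $1/4$, and $g+h/4$ increases. The first three terms are
therefore strictly increasing.

For the last two terms we claim that ${\cal J}[\omega]$ is nonincreasing in $t$ for any fixed,
positive, nondecreasing $\omega$ for which it is finite. We have $\phi/s=L\coth L-y\coth y$ and
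\begin{equation}
s\frac{d}{ds}(y\coth y)=1-\frac{2y}{\sinh2y}\equiv\psi(s/m)>0 .
\end{equation}
Hence $\phi/s=\int_s^1\psi(x/m)\,dx/x$. Exchanging the order of integration,
\begin{equation}
{\cal J}[\omega]=\frac1{4t}\int_0^1x^3\psi(x/m)\,\bar\omega(x)\,dx=h^2\,{\mathbb E}[\bar\omega],
\qquad \bar\omega(x)=4\int_0^1\lambda^3\omega(\lambda x)\,d\lambda .
\end{equation}
Here ${\mathbb E}$ is the mean in the probability density proportional to $x^3\psi(x/m)$ on $[0,1]$,
and $\bar\omega$ is nondecreasing. Let $q=d\ln\psi/d\ln x$. Differentiating the mean gives
\begin{equation}\label{eq:cov}
\frac{d\,{\mathbb E}[\bar\omega]}{d\ln(1/m)}
={\mathbb E}[\bar\omega q]-{\mathbb E}[\bar\omega]\,{\mathbb E}[q].
\end{equation}
In terms of $\theta=2\,{\rm arsinh}(x/m)$,
\begin{equation}
q=\frac{2(\theta\cosh\theta-\sinh\theta)}{(1+\cosh\theta)(\sinh\theta-\theta)}
=\frac{\sum_{n\ge1}4n\,\theta^{2n+1}/(2n+1)!}{\sum_{n\ge1}(4^n-2n)\,\theta^{2n+1}/(2n+1)!}.
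\end{equation}
This is a weighted mean of the decreasing sequence $4n/(4^n-2n)$, with positive weights proportional
to $\theta^{2n+1}$. Its derivative with respect to $\ln\theta$ is the covariance of that sequence
with $2n+1$, which is negative. So $q$ decreases with $x$. The right side of Eq.~(\ref{eq:cov}) is
then the covariance of a nondecreasing and a decreasing function, and it is nonpositive. Since $1/m$
increases with $t$ and $h$ decreases, the claim follows.

The claim applies directly to $1/(1-s^2)$. It also applies to $\omega_t$ at each fixed value of the
subscript, because the coefficient of $s^{2n}$ in $\omega_t$ is $(4-t)/(2n+1)-1/(2n-1)\ge0$ for
$n\ge1$ and $t\le1$. In addition, $\omega_t(s)$ decreases with $t$ at fixed $s$, and $\phi\ge0$. The
last two terms of Eq.~(\ref{eq:Delta}) are therefore nondecreasing.

Thus ${\cal F}/(\beta C^2)$ is continuous and strictly increasing. It is negative near $\beta=0$ by
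Eq.~(\ref{eq:weak}) and positive near $\beta=1$ by Eq.~(\ref{eq:Lifshitz}), so it has exactly one
zero.

\end{document}
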